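# Recurrent extensions of self-similar Markov processes from a hyperplane and Cramér's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov process in a half-space that is self-similar about every boundary point is a time-changed Lévy process $(A,B)$ in the affine group. We show that it can be extended so as to leave the boundary continuously if and only if $\mathbf E(A_1^\theta)=1$ and $\mathbf E|B_1|^\theta<\infty$ for some $0<\theta<1/\alpha$, and we classify the self-similar extensions of this kind. The condition is necessary among all càdlàg extensions. On the half-line, this removes from the theorem of Fitzsimmons and Rivero the assumptions that the extension be self-similar and Markov.

*Keywords:* affine group; Cramér's condition; excursion theory; Lamperti's transformation; self-similar Markov processes

## 1. Introduction and main results

Fix an integer $d\ge0$. Let $E=[0,\infty[\,\times\mathbb R^d$, with boundary $\partial=\{0\}\times\mathbb R^d$ and product
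$$(x,y)\cdot(x',y')=(xx',\,y+xy').$$
Then $E\setminus\partial$ is a group with unit $(1,0)$. Write $Z=(X,Y)$ for the canonical process of càdlàg paths in $E$, and put $T_0=\inf\{t>0:X_t=0\}$.

Throughout, $(Z,\mathbb P_z,z\in E)$ is a Hunt process that reaches $\partial$ in finite time and is stopped there. We assume that, for some $\alpha>0$,
$$\big(\{(x,y)\cdot Z_{tx^{-1/\alpha}},t\ge0\},\mathbb P_z\big)\overset{\rm Law}{=}\big(Z,\mathbb P_{(x,y)\cdot z}\big),\qquad x>0,\ y\in\mathbb R^d,\ z\in E.\tag{1}$$
This says that $Z$ has the scaling property about every point of $\partial$. The height $X$ is a positive self-similar Markov process (pssMp), and the case $d=0$ is the setting of Rivero [15]. By quasi-left continuity, $Z_t=Z_{t-}$ whenever $X_{t-}=0$.

Under $\mathbb P_{(1,0)}$, time-change $Z$ by the inverse of $\int_0^tX_s^{-1/\alpha}\,ds$, and let it rest at $Z_{T_0}$ once this clock is exhausted. Call the result $G=(A,B)$ and its law $\mathbf P$. By (1) and the strong Markov property, for every finite stopping time $S$,
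$$G_{S+t}=G_S\cdot G'_t,\qquad t\ge0,\tag{2}$$
where $G'$ is a copy of $G$ independent of the past. Representations of this type are studied by Véchambre [17].

The process $\xi=\log A$ is Lamperti's Lévy process [12]. It is either killed or drifts to $-\infty$. We put $\psi(\lambda)=\log\mathbf E(A_1^\lambda,A_1>0)$ and call $\xi$ *arithmetic* if it lives on some $r\mathbb Z$. We also set
$$I=\int_0^\infty A_t^{1/\alpha}\,dt,\qquad R=\lim_{t\to\infty}B_t,\qquad H_c\omega(t)=c\,\omega(c^{-1/\alpha}t).$$
Our starting point is the following result.

**Theorem A** (Fitzsimmons [8], Rivero [15, Theorem 2 and its proof]). *The pssMp $X$ has a self-similar, strong Markov, recurrent extension that leaves $0$ continuously if and only if $\psi(\theta)=0$ for some $0<\theta<1/\alpha$. This extension is unique. Its Itô measure $\mathbf n$, normalized by $\mathbf n(1-\mathrm e^{-T_0})=1$, satisfies $H_c\mathbf n=c^\theta\mathbf n$ and has potential measure $Cx^{1/\alpha-1-\theta}dx$, with $0<C<\infty$.*

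Pantí, Pardo and Rivero [13] proved the analogue on the real line. Baguley, Döring and Shi [1] treated time-changed Lévy processes, for extensions with a generalized scaling property. Döring and Barczy [6] approached the problem through stochastic differential equations. Kyprianou, Rivero and Satitkanitkul [11] constructed the extension of a stable process from the apex of a cone, and raised the question of extensions from the whole boundary. In a half-space, excursion methods have been applied to particular classes, such as shift-invariant planar diffusions [10] and isotropic stable processes [3].

We go beyond Theorem A in two ways. First, we solve the problem of extension from the whole boundary of a half-space for every process satisfying (1). Second, for the necessity of the criterion and the uniqueness of the height process, we assume neither that the extension is self-similar nor that it is Markov.

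An *extension* is a càdlàg $E$-valued process $\widetilde Z=(\widetilde X,\widetilde Y)$, adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions, with the following property. For every stopping time $S$, on $\{S<\infty,\widetilde X_S>0\}$ and given $\mathcal F_S$, the path $\widetilde Z_{S+\cdot}$ stopped on hitting $\partial$ has law $\mathbb P_{\widetilde Z_S}$.

Each component $]g,g'[$ of the interior of $\{t:\widetilde X_t>0\}$ gives an *excursion*
$$e^g(t)=\widetilde Z_{(g+t)\wedge g'}-(0,\widetilde Y_g).$$
It *leaves $\partial$ continuously* if $\widetilde X_g=0$. An extension is *reflecting* if, a.s., it spends zero Lebesgue time in $\partial$ and $\widetilde Z_t=\widetilde Z_{t-}$ whenever $\widetilde X_{t-}=0$. All excursions of a reflecting extension, except possibly an initial one, leave $\partial$ continuously. A *Markov extension* is a strong Markov family $(\widetilde{\mathbb P}_z,z\in E)$ of extensions.

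Let $\mathcal E$ be the set of càdlàg paths that start at $(0,0)$, have $0<T_0<\infty$, and are stopped at $T_0$. On $\mathcal E$, put
$$M=\sup_tX_t,\qquad \|Z\|=\sup_t|Z_t|,\qquad \Delta=Y_{T_0}.$$
A measure $n$ on $\mathcal E$ is *admissible* if the following hold:

- $n(M>\varepsilon)<\infty$ for every $\varepsilon>0$;
- for each $t>0$, on $\{t<T_0\}$ and given the past, $Z_{t+\cdot}$ has law $\mathbb P_{Z_t}$.

By (1), $z\mapsto\mathbb P_z$ is weakly continuous off $\partial$, so the second property extends to strictly positive stopping times.

When $\psi(\theta)=0$, we define a dual law $\widehat{\mathbf P}$ by
$$\widehat{\mathbf E}\big(F(G_u,u<t)\big)=\mathbf E\big(A_t^\theta\,F(G_t^{-1}\cdot G_{(t-u)-},u<t),\ A_t>0\big).$$
These formulas are consistent in $t$ by (2).

**Theorem 1.** *The following are equivalent:*

(i) *there is $0<\theta<1/\alpha$ such that $\mathbf E(A_1^\theta)=1$ and $\mathbf E|B_1|^\theta<\infty$;*

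(ii) *some extension has, with positive probability, an excursion that leaves $\partial$ continuously;*

(iii) *there is a reflecting Markov extension.*

*In this case there is a unique admissible measure $\mathbf N$ with $H_c\mathbf N=c^\theta\mathbf N$ for all $c>0$ and $\mathbf N(1-\mathrm e^{-T_0})=1$. Its entrance law is*
$$\mathbf N(f(Z_t),t<T_0)=\frac{\widehat{\mathbf E}\big(f\big((t/I)^\alpha(1,-R)\big)\,I^{\alpha\theta-1}\big)}{t^{\alpha\theta}\,\Gamma(1-\alpha\theta)\,\widehat{\mathbf E}(I^{\alpha\theta-1})},\qquad t>0.\tag{3}$$
*If $\xi$ is also non-arithmetic, then every reflecting extension has the following properties. After the first visit to $\partial$, its successive excursions of height greater than $\varepsilon$ are i.i.d. with law $\mathbf N(\,\cdot\mid M>\varepsilon)$. Its height $\widetilde X$ is the process of Theorem A.*

Condition (i) consists of the Kesten–Goldie conditions [9], without their non-lattice and logarithmic moment assumptions. For $d=0$ we obtain the following strengthening of Theorem A.

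**Corollary 1.** *Let $d=0$ and fix a starting point. A reflecting extension exists if and only if $\psi(\theta)=0$ for some $0<\theta<1/\alpha$. It is then unique in law, among all càdlàg processes, if and only if $\xi$ is non-arithmetic.*

For $d\ge1$, the extensions in (iii) need not inherit the symmetries of $Z$. Let $\nu$ be the restriction to $\mathbb R^d\setminus\{0\}$ of $\mathbf N(\Delta\in\cdot)$. Call $Z$ *degenerate* if $Y-vX$ is constant in time for some $v\in\mathbb R^d$.

For a reflecting Markov extension invariant under translations of $Y$, the *trace* is the process $W_\ell=\widetilde Y_{\tau_\ell}$ under $\widetilde{\mathbb P}_{(0,0)}$. Here $\tau$ is the inverse local time of $\widetilde X$ at $0$, normalized as in Theorem A. We call a Lévy process *strictly $\theta$-stable* if $(cW_{c^{-\theta}\ell})_{\ell\ge0}$ has the law of $W$ for all $c>0$. This includes $W=0$, for any $\theta$.

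**Theorem 2.** *Assume* (i).

(a) *A reflecting Markov extension invariant under translations of $Y$ exists if and only if $\theta<2$ or $Z$ is degenerate. If $\xi$ is non-arithmetic, taking the trace is a bijection from these extensions onto the laws of Lévy processes with Lévy measure $\nu$.*

(b) *Taking the trace is a bijection from the reflecting Markov extensions that satisfy* (1) *onto the laws of strictly $\theta$-stable processes with Lévy measure $\nu$. Such an extension exists if and only if*
$$(\theta<2\ \text{ or }\ Z\text{ is degenerate})\quad\text{and}\quad(\theta\ne1\ \text{ or }\ \mathbf E(B_1)=0).$$
*When it exists, it is unique if $\theta\notin\{1,2\}$. The extensions are parametrized by a drift in $\mathbb R^d$ if $\theta=1$, and by a covariance matrix if $\theta=2$.*

Each of these obstructions occurs, even when the height has the extension of Theorem A.

**Counterexample 1.** *Let $d=1$ and $0<\theta<1/\alpha$. Let $\beta$ be a Brownian motion and $\eta$ an independent Lévy process, and take*
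$$A_t=\exp\{\beta_t-\theta t/2\},\qquad B_t=\int_0^tA_s\,d\eta_s.$$
*Then $\psi(\theta)=0$, and the following hold.*

(P1) *If $\eta$ is symmetric $p$-stable, with $p<2$ and $p\le\theta$, no extension ever leaves $\partial$ continuously.*

(P2) *If $\eta$ is a Brownian motion and $\theta\ge2$, there are reflecting Markov extensions with continuous paths, but none is translation invariant.*

(P3) *Let $\alpha=1/2$ and $\theta=1$, and let $\eta$ be a Brownian motion with drift $b$. Translation invariant reflecting Markov extensions exist for every $b$. Extensions of this kind satisfying* (1) *exist only for $b=0$.*

We use the existence and uniqueness statements of Theorem A, and several ideas of the proofs have earlier sources. Passing from an excursion measure to an excessive measure for $\xi$ comes from [8, 15]. The telescoping in Lemma 4 is Goldie's [9], and Lemma 3 is a version of the time-change formula for tail measures [14]. Gluing excursions along a boundary process goes back to Watanabe; see [18]. Lemma 6 is inspired by the diffusion of Feller and McKean [7]. We do not treat cones other than the half-space, where (1) is unavailable.

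Section 2 contains the proofs of the theorems and the corollary. Counterexample 1 is checked in Section 3.

## 2. Proofs

### 2.1. Admissible measures

On $\mathcal E$, put $\sigma_\varepsilon=\inf\{t:X_t>\varepsilon\}$.

**Lemma 1.** *Let $\widetilde Z$ be an extension, $S\le S'$ stopping times and $\Lambda\in\mathcal F_S$. Define*
$$n(F)=\mathbb E\Big(1_\Lambda\sum_{S\le g<S',\ \widetilde X_g=0}F(e^g)\Big).$$
*If $n(M>a)<\infty$ for some $a>0$, then $n$ is admissible.*

**Proof.** Let $\sigma$ be either a constant $t>0$ or $\sigma_\varepsilon$. The excursions that leave $\partial$ continuously and satisfy $\sigma<T_0$ are finite in number on bounded intervals. List their starting times as $g_1<g_2<\cdots$.

Each $S_k=g_k+\sigma(e^{g_k})$ is a stopping time. The event $\Lambda\cap\{S\le g_k<S'\}$ and the $k$th excursion up to $\sigma$ are $\mathcal F_{S_k}$-measurable. Apply the definition of an extension at $S_k$, use translation invariance, and sum over $k$. This gives the Markov property of $n$ at $\sigma$. In particular,
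$$n(M>a)\ge n(M>\varepsilon)\,\mathbb P_{(\varepsilon,0)}(M>a).$$
The last probability is positive unless $\xi$ is non-increasing. In that case $X$ is $n$-a.e. non-increasing on $]0,T_0[$, which forces $n=0$. □

The *potential* of an admissible measure $n$ is the measure $m$ on $\mathbb R$ given by
$$m(f)=n\Big(\int_0^{T_0}f(\log X_t)X_t^{-1/\alpha}\,dt\Big).$$
The clock $t\mapsto\int_{T_0/2}^tX_u^{-1/\alpha}du$ maps $]0,T_0[$ onto an interval $]s_-,s_+[$. Let $z_s=(x_s,y_s)$ be the path in this clock, with $z_s=Z_{T_0}$ for $s\ge s_+$. For $s<s_+$, put $G^{(s)}=(z_s^{-1}\cdot z_{s+t})_{t\ge0}$. The Markov property at fixed times, (1) and Fubini's theorem give, for $F\ge0$,
$$n\Big(\int_{s_-}^{s_+}F(x_s,G^{(s)})\,ds\Big)=\int_{\mathbb R}m(du)\,\mathbf E\big(F(\mathrm e^u,G)\big).\tag{4}$$

We will use Deny's theorem [5] in the following form. Let $\rho$ be a finite measure on $\mathbb R$ whose support generates a closed subgroup $\mathbb G\neq\{0\}$. Every positive Radon solution of $m*\rho=m$ is a sum of measures $\mathrm e^{-\lambda u}\pi_\lambda(du)$. Here $\lambda$ ranges over the at most two real roots of $\int\mathrm e^{\lambda u}\rho(du)=1$, and each $\pi_\lambda$ is positive and $\mathbb G$-invariant.

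**Lemma 2.** *Let $n\ne0$ be admissible.*

(a) *There is $\theta>0$ with $\psi(\theta)=0$, and $m(du)=\mathrm e^{-\theta u}\pi(du)$ for a non-zero Radon measure $\pi$. If $\xi$ is non-arithmetic, $\pi$ is a multiple of Lebesgue measure. If $\xi$ has span $r$, then $\pi$ is $r$-periodic.*

(b) *The mass of $n$ is infinite, and $s_-=-\infty$ $n$-a.e.*

(c) *The measure $n$ is determined by $m$.*

**Proof.** Let $P_t$ be the law of $\xi_t$ on $\mathbb R$, and put $U_t=\int_0^tP_s\,ds$ and $U=U_\infty$. Since $\xi$ is transient, $c_0=\sup_aU([a,a+1])$ is finite.

Let $\mu_\varepsilon=n(\log X_{\sigma_\varepsilon}\in\cdot\,,M>\varepsilon)$. By the Markov property, $\mu_\varepsilon*U\uparrow m$ as $\varepsilon\downarrow0$, and
$$m([a,a+1])\le c_0\,n(M>\mathrm e^{a-1}).\tag{5}$$
Thus $m$ is Radon, and $m*P_t\le m$. Since $X_{\sigma_\varepsilon}\to0$, dominated convergence shows that $\mu_\varepsilon\to0$ vaguely.

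Let $\kappa$ be the law on $\mathbb R$ of $\xi$ at its exit from $[-1,1]$. Let $V$ be the expected occupation measure before that time. It is finite, non-zero and compactly supported, and $U=V+\kappa*U$. Convolving with $\mu_\varepsilon$ and letting $\varepsilon\downarrow0$ gives $m=m*\kappa$.

Next, compare the two decompositions
$$U=V+\kappa*(U_t+P_t*U)=U_t+P_t*(V+\kappa*U).$$
They yield $V+\kappa*U_t=U_t+P_t*V$. Convolve this with $m$ and cancel the Radon measure $m*U_t$. We obtain $(m-m*P_t)*V=0$, so $m=m*P_t$ for all $t$.

Apply Deny's theorem to $\rho=\int_0^\infty\mathrm e^{-t}P_t\,dt$. Its support is not $\{0\}$, since otherwise $\xi$ would be a killed constant and $m=m*\rho$ would force $m=0$. The roots $\lambda$ are the zeros of $\psi$. Those with $\lambda\le0$ cannot contribute, because the right side of (5) tends to $0$ as $a\to\infty$. By convexity, there is at most one positive root. This proves (a).

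Letting $a\to-\infty$ in (5) now shows that $n$ is infinite. By (4),
$$m*P_t(f)=n\Big(\int_{(s_-+t)\wedge s_+}^{s_+}f(\log x_s)\,ds\Big).$$
This equals $m(f)$ for all $f\in C_c(\mathbb R)$, so $s_-=-\infty$ a.e. This proves (b).

For (c), put $n_t=n(X_t\in\cdot\,,t<T_0)$. The potential determines $\int_0^\infty n_s\,ds$. Applying the semigroup of $X$, it also determines $\int_t^\infty n_s\,ds$. For $f\in C_c(]0,\infty[)$, the function $s\mapsto n_s(f)$ is right-continuous, so $m$ determines every $n_s$.

In turn, $n_s$ determines the distribution of $(X_t,Y_t-Y_{T_0})_{t\ge s}$ on $\{s<T_0\}$. Hence $m$ determines the image $n^*$ of $n$ under $(X,Y)\mapsto(X,Y-Y_{T_0})$. This map is invertible because $Y_{0+}=0$. □

For $n$ as in Lemma 2, take $r=1$ in the non-arithmetic case and put
$$\bar n=\int_0^r\mathrm e^{-\theta u}H_{\mathrm e^u}n\,du.\tag{6}$$
The potential of $H_{\mathrm e^u}n$ is the translate of $m$ by $u$. So $\bar n$ is admissible, and its potential is a positive multiple of $\mathrm e^{-\theta u}du$. By Lemma 2(c), $H_c\bar n=c^\theta\bar n$.

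### 2.2. Construction of the excursion measure

In this subsection we assume only that $\psi(\theta)=0$ and $0<\theta<1/\alpha$. Since $Y$ might fail to converge at the start of an excursion, we first anchor it at the end.

For $s>0$, start $Z$ at time $s$ from $(x,0)$, with $x$ distributed as $\mathbf n(X_s\in dx,s<T_0)$, and subtract from $Y$ its terminal value. By the Markov property and translation invariance, these finite measures are consistent as $s$ varies. Take their projective limit on $\{T_0>\delta\}$, and then let $\delta\downarrow0$. This gives a $\sigma$-finite measure $\mathbf N^*$ on càdlàg paths indexed by $]0,\infty[$, with $Y_{T_0}=0$ and $X$-marginal $\mathbf n$.

On $\{t<T_0\}$ and given $(X_u,Y_u-Y_t)_{0<u\le t}$, the process $(X_{t+\cdot},Y_{t+\cdot}-Y_t)$ has law $\mathbb P_{(X_t,0)}$. Therefore (4) holds for $\mathbf N^*$, with $m(du)=C\mathrm e^{-\theta u}du$. Also $s_-=-\infty$, by Lemma 2(b) applied to $\mathbf n$, and $H_c\mathbf N^*=c^\theta\mathbf N^*$. The proof of Lemma 2(c) shows that every admissible $n$ with this potential has $n^*=\mathbf N^*$.

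For a functional $\Phi$ with values in $[0,\infty]$ such that $\Phi\circ H_c=c^\theta\Phi$, put $\Sigma(\Phi)=\mathbf N^*(\Phi>1)$.

**Lemma 3.** *The map $\Sigma$ is additive, and for $F\ge0$,*
$$\Sigma\Big(\int_{-\infty}^{s_+}x_s^\theta F(G^{(s)})\,ds\Big)=\frac C\theta\,\mathbf E(F(G)).\tag{7}$$

**Proof.** Let $h$ be a finite functional with $h\circ H_c=ch$ and $h>0$ on $\{\Phi>0\}$. By scaling,
$$\begin{aligned}\mathbf N^*(\Phi,\,1\le h<2)&=\int_0^\infty\theta c^{\theta-1}\,\mathbf N^*(\Phi>c^\theta,\,1\le h<2)\,dc\\&=\theta\int_0^\infty\mathbf N^*(\Phi>1,\,1\le ch<2)\,\frac{dc}c=(\theta\log2)\,\Sigma(\Phi).\end{aligned}$$
Taking $h=M$ shows that $\Sigma$ is integration against a measure. It is therefore additive and commutes with $\int ds$. Now apply the identity to $x_s^\theta F(G^{(s)})1_{\{s<s_+\}}$ with $h=x_s$, integrate over $s$, and use (4). □

Let $D$ be the diameter of the range of $Y$.

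**Lemma 4.** *We have $\mathbf N^*(D>1)<\infty$ if and only if $\mathbf E|B_1|^\theta<\infty$. In that case $Y_{0+}$ exists $\mathbf N^*$-a.e.*

**Proof.** Put $D_s=\operatorname{diam}\{y_u:u\ge s\}$ and $O_t=\operatorname{diam}\{B_u:u\ge t\}$. These are finite, non-increasing and tend to $0$. Hence $D^\theta=\int_{\mathbb R}(D_s^\theta-D_{s+1}^\theta)\,ds$, and (7) gives
$$\mathbf N^*(D>1)=\frac C\theta\,\mathbf E(O_0^\theta-O_1^\theta).$$
We have $O_0\ge|B_1|$ and $O_1=A_1O'$, where $O'$ is a copy of $O_0$ independent of $G_1$. Choose $k$ with $\mathbf P(O'\le k)\ge1/2$. Then
$$\mathbf E(O_0^\theta-O_1^\theta)\ge\tfrac12\,\mathbf E\big((|B_1|^\theta-k^\theta A_1^\theta)^+\big).$$
Since $\mathbf E(A_1^\theta)=1$, the moment condition is necessary.

Conversely, assume $\mathbf E|B_1|^\theta<\infty$. Doob's inequality for the martingale $A_t^{\theta/2}\mathrm e^{-t\psi(\theta/2)}$ gives $\mathbf E(\sup_{t\le1}A_t^\theta)<\infty$. Choose $k$ with $\mathbf P(\sup_{t\le1}|B_t|\le k)\ge1/2$. Applying (2) at the first time $|B|$ exceeds $2u$, we get
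$$\mathbf P\Big(\sup_{t\le1}|B_t|>2u\Big)\le2\,\mathbf P(|B_1|\ge u)+\mathbf P\Big(\sup_{t\le1}A_t>u/k\Big).$$
Thus the variables $K_j=\operatorname{diam}\{B_u:j\le u\le j+1\}$ satisfy $\mathbf E(K_0^\theta)<\infty$.

For $0<p<\theta$ we have $\psi(p)<0$ and $\mathbf E(K_j^p)=\mathrm e^{j\psi(p)}\mathbf E(K_0^p)$. Therefore $Q=\sum_{j\ge0}K_j$ has finite moments of all orders $p<\theta$. Moreover $Q=K_0+A_1Q'$, with $Q'$ a copy of $Q$ independent of $(K_0,A_1)$.

If $\theta\le1$, then $Q^\theta-(A_1Q')^\theta\le K_0^\theta$. If $\theta>1$, this difference is at most a constant times
$$K_0^\theta+K_0A_1^{\theta-1}(Q')^{\theta-1},$$
which is integrable by independence and Hölder's inequality. In both cases, $\mathbf E(Q^\theta-(A_1Q')^\theta)<\infty$.

Now put $k_s=\operatorname{diam}\{y_u:s\le u\le s+1\}$ and $q_s=\sum_{j\ge0}k_{s+j}$. By (4), $q_s<\infty$ for almost every $s$, $\mathbf N^*$-a.e. Telescoping gives
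$$\Phi:=\int_0^1\Big(\sum_{j\in\mathbb Z}k_{s+j}\Big)^\theta ds=\int_{\mathbb R}(q_s^\theta-q_{s+1}^\theta)\,ds.$$
By (7), $\Sigma(\Phi)<\infty$. Since $D^\theta\le\Phi$, we obtain $\mathbf N^*(D>1)<\infty$. By scaling, $\Phi<\infty$ a.e. So $\sum_{j\in\mathbb Z}k_{s+j}<\infty$ for some $s$, and $y_u$ converges as $u\to-\infty$. □

Under (i), we define $\mathbf N$ as the image of $\mathbf N^*$ under $(X,Y)\mapsto(X,Y-Y_{0+})$. It is admissible, has $X$-marginal $\mathbf n$, and satisfies $H_c\mathbf N=c^\theta\mathbf N$. By Lemma 4 and scaling, $\mathbf N(\|Z\|>\varepsilon)<\infty$ for all $\varepsilon>0$.

### 2.3. Proof of Theorem 1: (ii) implies (i)

Define $n$ as in Lemma 1, with $\Lambda=\Omega$, $S=0$ and $S'=k\wedge\inf\{t:|\widetilde Z_t|>k\}$. By (ii), $n\neq0$ for large $k$.

All but at most one of the excursions counted by $n$ end before $S'$. Those have norm at most $2k$ and total duration at most $k$. Hence
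$$n(\|Z\|>2k)\le1,\qquad n(T_0\wedge1)\le k+1.$$
By Lemmas 1 and 2, $n$ is admissible and $\psi(\theta)=0$ for some $\theta>0$.

The measure $\bar n$ of (6) also integrates $T_0\wedge1$. By scaling, $\bar n(T_0>t)=t^{-\alpha\theta}\,\bar n(T_0>1)$, and the last factor is positive. Thus $\alpha\theta<1$.

Section 2.2 now applies and shows that $\bar n^*$ is a positive multiple of $\mathbf N^*$. Since $\bar n(D>k')<\infty$ for large $k'$, scaling and Lemma 4 give $\mathbf E|B_1|^\theta<\infty$. □

### 2.4. Proof of Theorem 1: (i) implies (iii)

Let $n\neq0$ be admissible, with $n(T_0\wedge1)<\infty$ and $n(\|Z\|>\varepsilon)<\infty$ for all $\varepsilon>0$. We consider pairs $(e,W)$, where $e=(e_\ell)_{\ell>0}$ is a Poisson point process with intensity $n$ and $W$ is a càdlàg process in $\mathbb R^d$. We set $\Delta(e_\ell)=T_0(e_\ell)=0$ when $e$ has no atom at $\ell$.

Let $\mathcal L$ be the class of bounded measurable functionals $F$ such that, for some constants $c$ and $k$,
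$$|F(e,w)-F(e,w')|\le c\sup_{\ell\le k}|w_\ell-w'_\ell|.$$
A *boundary motion* is a family $(\Pi_y,y\in\mathbb R^d)$ of laws of such pairs with the following properties.

- **(B1)** Under $\Pi_y$, $W_0=y$ and $W_\ell-W_{\ell-}=\Delta(e_\ell)$ for all $\ell>0$.
- **(B2)** The map $y\mapsto\Pi_y(F)$ is continuous for every $F\in\mathcal L$.
- **(B3)** Given the past of $(e,W)$ up to $\ell$, the pair $(e_{\ell+\cdot},W_{\ell+\cdot})$ has law $\Pi_{W_\ell}$.

Put $\tau_\ell=\sum_{u\le\ell}T_0(e_u)$. By Lemma 2(b), this is a strictly increasing subordinator without drift. With $L_t=\inf\{\ell:\tau_\ell>t\}$ and $\ell=L_t$, define
$$\widetilde Z_t=\begin{cases}(0,W_{\ell-})+e_\ell(t-\tau_{\ell-}),&t<\tau_\ell,\\(0,W_\ell),&t=\tau_\ell.\end{cases}\tag{8}$$
Let $\widetilde{\mathbb P}_{(0,y)}$ be the law of $\widetilde Z$ under $\Pi_y$. For $z\notin\partial$, define $\widetilde{\mathbb P}_z$ by running $\mathbb P_z$ until $T_0$ and continuing with $\widetilde{\mathbb P}_{Z_{T_0}}$.

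**Lemma 5.** *For every boundary motion, $(\widetilde{\mathbb P}_z)$ is a reflecting Markov extension.*

**Proof.** On bounded intervals of $\ell$, only finitely many excursions have norm greater than $\varepsilon$. Together with (B1), this shows that $\widetilde Z$ is càdlàg and does not jump when $\widetilde X_{t-}=0$. It spends zero time in $\partial$ because $\tau$ has no drift.

Let $F=\prod_if_i(\widetilde Z_{t_i})$, with the $f_i$ bounded and Lipschitz. The functional $F1_{\{\tau_k>\max t_i\}}$ belongs to $\mathcal L$. Letting $k\to\infty$ in (B2) shows that $\widetilde{\mathbb E}_{(0,y)}(F)$ is continuous in $y$.

By (B3), given the past of $(e,W)$ up to $\ell$, the path $\widetilde Z_{\tau_\ell+\cdot}$ has law $\widetilde{\mathbb P}_{(0,W_\ell)}$. By the continuity just proved and approximation from the right, this remains true when $\ell$ is a finite stopping time, in particular when $\ell=L_t$.

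Fix $t>0$. A driftless subordinator a.s. jumps over $t$ [2, Chapter III], so $t$ lies strictly inside an excursion. By (B3), $e$ is Poisson in the filtration of $(e,W)$. The compensation formula and the Markov property of $n$ then show that, given $(\widetilde Z_u)_{u\le t}$, the remainder of this excursion has law $\mathbb P_{\widetilde Z_t}$. Combined with the previous paragraph, this is the simple Markov property at $t$. For an interior starting point, use the Markov property of $\mathbb P_z$ on $\{t<T_0\}$, and condition on the path up to $T_0$ on the complement.

Finally, by (1), the resolvent satisfies
$$\widetilde U_qf(x,y)=\mathbb E_{(1,0)}\Big(x^{1/\alpha}\!\int_0^{T_0}\mathrm e^{-qx^{1/\alpha}t}f((x,y)\cdot Z_t)\,dt+\mathrm e^{-qx^{1/\alpha}T_0}\,\widetilde U_qf(0,y+xY_{T_0})\Big).$$
For bounded Lipschitz $f$ this is continuous on $E$. A right-continuous Markov process whose resolvent has this property is strong Markov [4, Theorem I.8.11]. □

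It remains to find a boundary motion for $n=\mathbf N$. By scaling,
$$\nu(|y|>u)=u^{-\theta}\,\nu(|y|>1)<\infty.\tag{9}$$
If $\theta<2$, a Lévy process will do. If $\theta\ge2$ and $\nu\ne0$, the prescribed jumps are not square summable, and no compensation makes their sum converge. The next construction works for every $\theta$. It uses a scale function that is very flat at the triadic points, and holds the process at those points.

**Lemma 6.** *Under* (i), *there is a boundary motion for $\mathbf N$.*

**Proof.** *Step 1: the scale function.* Fix $\gamma>\max(\theta,1)$ and put $p=3^{-\gamma}$. On $[0,1]$, let $\mathsf s$ be the distribution function of a number whose ternary digits are independent, with probabilities $p,1-2p,p$. Extend it by $\mathsf s(x+1)=\mathsf s(x)+1$. Then $\mathsf s$ is continuous and strictly increasing.

Put $\mathbb L_j=3^{-j}\mathbb Z$. For consecutive points $q<q'$ of $\mathbb L_j$ and $x\in[q,q']$, define a probability on $\{q,q'\}$ by
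$$\mathsf K_j(x,\{q'\})=\frac{\mathsf s(x)-\mathsf s(q)}{\mathsf s(q')-\mathsf s(q)}=1-\mathsf K_j(x,\{q\}).$$
Then $\mathsf K_{j+1}\mathsf K_j=\mathsf K_j$. For $q\in\mathbb L_j$ and $k\ge j$, the increment of $\mathsf s$ from $q$ to $q\pm3^{-k}$ is $p^{k-j}$ times its increment from $q$ to $q\pm3^{-j}$. It follows that
$$1-\mathsf K_j(q+y,\{q\})\le1\wedge(3^{j+1}|y|)^\gamma,\qquad q\in\mathbb L_j.\tag{10}$$
By (9), the right side is $\nu$-integrable.

*Step 2: lattice chains.* Let $\lambda_0=1,\lambda_1,\dots$ be positive numbers, chosen below. For a triadic point $q$, put $k(q)=\min\{k\ge0:q\in\mathbb L_k\}$. We define a process $W^j$ on $\mathbb L_j^d$ whose coordinates are independent given $e$. The $i$th coordinate evolves as follows.

- It starts with law $\mathsf K_j(y^i,\cdot)$.
- From $q$, it moves to each neighbour $q'\in\mathbb L_j$ at rate $\lambda_{k(q)}/|\mathsf s(q')-\mathsf s(q)|$.
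- At each atom $\ell$ of $e$, it moves from $q$ to a point with law $\mathsf K_j(q+\Delta^i(e_\ell),\cdot)$.

The neighbour rates are bounded, by periodicity. By (10), the third rule can be implemented by thinning. Declare an atom active with probability $1\wedge(3^{j+1}|\Delta|)^\gamma$, and move only at active atoms, with the correspondingly rescaled probabilities. Active atoms occur at a finite rate, so $W^j$ is well defined.

The laws $\Pi^j_y$ of $(e,W^j)$ satisfy (B3) and are continuous in $y$ in total variation. In the maximum norm,
$$|W_0^j-y|\le3^{-j},\qquad|W^j_\ell-W^j_{\ell-}-\Delta(e_\ell)|\le3^{-j}\quad\text{for all }\ell>0.\tag{11}$$

*Step 3: coupling.* Given $\lambda_0,\dots,\lambda_j$, we claim that $\lambda_{j+1}$ can be chosen so that, for every $y$, there is a coupling with a common $e$ satisfying
$$\mathbb P\Big(\sup_{\ell\le j}|W^{j+1}_\ell-W^j_\ell|>3^{-j}\Big)\le2^{-j}.\tag{12}$$

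Call the points of $\mathbb L_j$ *old* and the other points of $\mathbb L_{j+1}$ *new*. In $W^{j+1}$, drive the neighbour moves from old points by thinning Poisson clocks. The rings of these clocks and the active atoms form a Poisson process of *events*, whose finite rate does not depend on $\lambda_{j+1}$.

Between events, a coordinate at an old point stays put. A coordinate at a new point $x$ performs a walk within one cell of $\mathbb L_j$ until it reaches an old point. The image of this walk under $\mathsf s$ is a martingale, so its exit law is $\mathsf K_j(x,\cdot)$. Its mean duration is at most $c_j/\lambda_{j+1}$, uniformly in $x$.

Consider the modified process in which these walks take no time. Its initial law and its moves at atoms are governed by $\mathsf K_{j+1}\mathsf K_j=\mathsf K_j$. If $q,q'$ are consecutive old points and $q''$ is the new neighbour of $q$ between them, it moves from $q$ to $q'$ at rate
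$$\frac{\lambda_{k(q)}}{|\mathsf s(q'')-\mathsf s(q)|}\cdot\frac{|\mathsf s(q'')-\mathsf s(q)|}{|\mathsf s(q')-\mathsf s(q)|}=\frac{\lambda_{k(q)}}{|\mathsf s(q')-\mathsf s(q)|}.$$
Jointly with $e$, it therefore has law $\Pi_y^j$.

Run the two processes with the same events and the same walks. As long as each walk ends before the next event, corresponding coordinates lie in a common cell of $\mathbb L_j$. The probability that this fails before time $j$ tends to $0$ as $\lambda_{j+1}\to\infty$, uniformly in $y$. This proves (12).

*Step 4: the limit.* Glue the successive couplings together. By (12) and the Borel–Cantelli lemma, $W^j$ converges a.s., locally uniformly, to a càdlàg process $W$. Let $\Pi_y$ be the law of $(e,W)$. Property (B1) follows from (11).

For $F\in\mathcal L$, (12) shows that $\Pi_y^j(F)\to\Pi_y(F)$ uniformly in $y$. This gives (B2). It also gives $\Pi^j_{W^j_\ell}(F)\to\Pi_{W_\ell}(F)$ a.s. Hence (B3), tested against functionals in $\mathcal L$ of the past and of the future, passes to the limit. □

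Lemmas 5 and 6 prove (iii). Finally, (iii) implies (ii), because a reflecting extension started on $\partial$ spends zero time there and so has excursions that leave $\partial$ continuously.

### 2.5. Uniqueness and characterization

Assume (i). If $n\neq0$ is admissible and $H_cn=c^\theta n$ for all $c$, then the measure $\pi$ of Lemma 2 is translation invariant. By Lemma 2(c), $n$ is a multiple of $\mathbf N$. This proves the uniqueness of $\mathbf N$. If $\xi$ is non-arithmetic, the same lemma shows that *every* admissible measure is a multiple of $\mathbf N$.

**The entrance law.** Apply (4) at clock time $s-t$ to a functional of $x_s$ and of the increments on $[s-t,s]$. The substitution $x\mapsto xA_t$ in $Cx^{-1-\theta}dx$ produces the weight $A_t^\theta$. By the definition of $\widehat{\mathbf P}$ and a monotone class argument,
$$\mathbf N\Big(\int_{-\infty}^{s_+}F\big(x_s,(z_s^{-1}\cdot z_{(s-u)-})_{u\ge0}\big)\,ds\Big)=C\int_0^\infty x^{-1-\theta}\,\widehat{\mathbf E}(F(x,G))\,dx.$$
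Since excursions start at $(0,0)$, it follows that $I<\infty$ and that $R$ exists, $\widehat{\mathbf P}$-a.s. In terms of the reversed path, the real time elapsed at clock time $s$ is $x_s^{1/\alpha}I$, and $y_s=-x_sR$. Thus, for $h\ge0$,
$$\begin{aligned}\mathbf N\Big(\int_0^{T_0}h(t,Z_t)\,dt\Big)&=C\,\widehat{\mathbf E}\int_0^\infty x^{1/\alpha-1-\theta}\,h\big(x^{1/\alpha}I,\,x(1,-R)\big)\,dx\\&=\alpha C\int_0^\infty t^{-\alpha\theta}\,\widehat{\mathbf E}\Big(I^{\alpha\theta-1}h\big(t,(t/I)^\alpha(1,-R)\big)\Big)\,dt.\end{aligned}$$
Take $h(t,z)=1_{[1,2]}(t)\,t^{\alpha\theta}f(t^{-\alpha}z)$ and use scaling. This gives (3) up to a constant. The constant is fixed by $\mathbf N(T_0>t)=t^{-\alpha\theta}/\Gamma(1-\alpha\theta)$.

**Reflecting extensions in the non-arithmetic case.** Fix $\varepsilon>0$. Let $S_0$ be the first time $\widetilde Z$ is in $\partial$, and let $S_k$ be the end of the $k$th subsequent excursion with $M>\varepsilon$.

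Suppose that $S_{k-1}<\infty$ a.s., and let $\Lambda\in\mathcal F_{S_{k-1}}$. The measure $n$ of Lemma 1 for $S=S_{k-1}$ and $S'=S_k$ has $n(M>\varepsilon)\le1$. So it equals $c_\Lambda\mathbf N$ for a finite constant $c_\Lambda$. Taking $\Lambda=\Omega$, we obtain
$$\mathbb E\int_{S_{k-1}}^{S_k}1_{\{0<\widetilde X_t\le\varepsilon\}}\,dt=c_\Omega\,C\int_0^\varepsilon x^{1/\alpha-1-\theta}dx<\infty.$$
On $\{S_k=\infty\}$ the integral on the left is infinite, because no time is spent in $\partial$. Hence $S_k<\infty$ a.s.

For general $\Lambda$, the restriction of $n$ to $\{M>\varepsilon\}$ is the distribution of the $k$th excursion on $\Lambda$. It has mass $\mathbb P(\Lambda)$, so it equals $\mathbb P(\Lambda)\,\mathbf N(\,\cdot\mid M>\varepsilon)$. By induction, these excursions are i.i.d. and independent of $\mathcal F_{S_0}$.

Now delete from $\widetilde X$, after $S_0$, everything except these excursions. The law of the resulting process depends only on the law of $\widetilde X_0$. As $\varepsilon\downarrow0$, the time deleted from any bounded interval decreases to $0$. By right-continuity, the resulting processes converge to $\widetilde X$ at each time. The same procedure applied to the process of Theorem A gives approximations with the same laws, so the two processes have the same law. Theorem 1 is proved. □

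**Proof of Corollary 1.** Only non-uniqueness in the arithmetic case remains. Let $\xi$ have span $r$. Under $\mathbf n$, the class of $\log X_t$ modulo $r$ is constant on $]0,T_0[$. Restrict $\mathbf n$ to the excursions whose class lies in $[0,r/2[$. The restriction is admissible, and it is non-zero by the formula for the potential of $\mathbf n$. Lemma 5 with $d=0$ gives a reflecting extension that, after hitting $0$, never visits the other classes. It differs from the process of Theorem A. □

### 2.6. Proof of Theorem 2

**Lemma 7.** *Assume* (i). *Then $\nu=0$ if and only if $Z$ is degenerate. If $\theta=1$, then for all $u\in\mathbb R^d$,*
$$\nu(\langle u,y\rangle>1)-\nu(\langle u,y\rangle<-1)=C\,\langle u,\mathbf E(B_1)\rangle.\tag{13}$$

**Proof.** Under $\mathbf N$, on $\{t<T_0\}$, we have $\Delta=Y_t+X_tR'$, where $R'$ is independent of the past and has the $\mathbf P$-law of $R$. If $\nu=0$, then $R$ is therefore a.s. a constant, say $-v$. By (2), $B_t=v(A_t-1)$, so $Z$ is degenerate. Conversely, if $Z$ is degenerate, then $Y=vX$ under $\mathbf N$, and $\Delta=0$.

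Let $\theta=1$, and put $\Phi_\pm=\int_{\mathbb R}\langle u,y_{s+1}-y_s\rangle^\pm ds$. By (7), $\Sigma(\Phi_\pm)=C\,\mathbf E(\langle u,B_1\rangle^\pm)<\infty$. With $\Delta=Y_{T_0}-Y_{0+}$, telescoping gives
$$\langle u,\Delta\rangle^++\Phi_-=\langle u,\Delta\rangle^-+\Phi_+.$$
The additivity of $\Sigma$ yields (13). □

Consider a translation invariant reflecting Markov extension. Its height $\widetilde X$ is strong Markov. The point $0$ is recurrent for $\widetilde X$, and it is instantaneous because no time is spent there. It is also regular. Otherwise, by the zero–one law and Lemma 1, the law of the first excursion from $(0,0)$ would be a finite non-zero admissible measure, contrary to Lemma 2(b).

So $\widetilde X$ has a continuous local time at $0$, whose inverse $\tau$ is a driftless subordinator [2, Chapter IV]. Index the excursions of $\widetilde Z$ by local time to obtain $e$, and put $W_\ell=\widetilde Y_{\tau_\ell}$. By the strong Markov property at $\tau_\ell$ and translation invariance, $(e,W)$ has stationary independent increments.

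Thus $e$ is a Poisson point process and $W$ is a Lévy process. The intensity $n$ of $e$ is admissible, by Lemma 1 with $S=0$ and $S'=\tau_1$. Since the extension is reflecting, (B1) and (8) hold. In particular, the Lévy measure of $W$ is $n(\Delta\in\cdot\,,\Delta\neq0)$, and $n(|\Delta|^2\wedge1)<\infty$.

The last bound passes to $\bar n$, which is a positive multiple of $\mathbf N$. By (9) and Lemma 7, either $\theta<2$ or $Z$ is degenerate.

Suppose that $n=\mathbf N$. This holds if $\xi$ is non-arithmetic, by Lemma 2. It also holds if the extension satisfies (1), by the uniqueness in Theorem A and Lemma 2(c). The Lévy–Itô decomposition then reads
$$W_\ell=\lim_{\varepsilon\downarrow0}\Big(\sum_{u\le\ell}\Delta(e_u)1_{\{|\Delta(e_u)|>\varepsilon\}}-\ell\int_{\varepsilon<|y|\le1}y\,\nu(dy)\Big)+b\ell+W^c_\ell.\tag{14}$$
Here $W^c$ is a Brownian motion, with some covariance matrix, in the filtration in which $e$ is Poisson. It is therefore independent of $e$. So the law of $W$ determines that of $(e,W)$ and, through (8), the extension.

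Conversely, if $\theta<2$ or $Z$ is degenerate, $\nu$ is a Lévy measure. For any drift and covariance, the laws of $(e,y+W)$, with $W$ given by (14), form a boundary motion. Lemma 5 gives a translation invariant reflecting Markov extension with trace $W$. This proves (a).

For (b), observe that $H_c\widetilde Z$ is obtained by (8) from the pair
$$(H_ce_{c^{-\theta}\ell},\ cW_{c^{-\theta}\ell})_{\ell\ge0}.$$
Its first component is Poisson with intensity $c^{-\theta}H_c\mathbf N=\mathbf N$, and the pair again has the form (14). Therefore the extension satisfies (1) if and only if $W$ is strictly $\theta$-stable. This proves the bijection.

It remains to list the strictly $\theta$-stable processes with Lévy measure $\nu$; see [16, Theorem 14.7]. If $\theta<2$ and $\theta\neq1$, there is exactly one. If $\theta\ge2$, we need $\nu=0$. Then $W$ is any centred Brownian motion when $\theta=2$, and $W=0$ when $\theta>2$.

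If $\theta=1$, write $\nu$ in polar coordinates as $\lambda(d\vartheta)\,r^{-2}dr$. Strict stability holds if and only if there is no Gaussian part and $\int\vartheta\,\lambda(d\vartheta)=0$, the drift being arbitrary. The left side of (13) equals $\int\langle u,\vartheta\rangle\,\lambda(d\vartheta)$. So the condition on $\lambda$ is equivalent to $\mathbf E(B_1)=0$. □

## 3. Proof of Counterexample 1

In all three cases, $G=(A,B)$ satisfies (2), and $\psi(\lambda)=\lambda(\lambda-\theta)/2$. For small $a>0$, the expectations $\mathbf E(K_j^a)$ decay geometrically, with $K_j$ as in Lemma 4. Hence $B_t$ converges. Time-changing $(x,y)\cdot G$ by the inverse of $\int_0^t(xA_s)^{1/\alpha}ds$ gives a Hunt process that satisfies (1) and reaches $\partial$ continuously in finite time.

For (P1), condition on $A$. The variable $B_1$ has the law of $(\int_0^1A_s^p\,ds)^{1/p}\eta_1$, with independent factors. Since $p<2$ and $p\le\theta$, we have $\mathbf E|B_1|^\theta=\infty$. As $\theta$ is the only positive root of $\psi$, condition (i) of Theorem 1 fails, and so does (ii).

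For (P2), $B_1$ has moments of all orders, so Theorem 1 provides a reflecting Markov extension. Its paths are continuous, because $Z$ is continuous and there are no jumps from $\partial$. Given $A$, the variable $B_1$ is Gaussian with positive variance, so $Z$ is not degenerate. Since $\theta\ge2$, Theorem 2(a) excludes translation invariance.

For (P3), $Z$ has generator $\frac12(\partial_x^2+\partial_y^2)+\frac bx\,\partial_y$, and $B_1$ again has moments of all orders. Since $\theta=1<2$, Theorem 2(a) gives translation invariant extensions. Moreover,
$$\mathbf E(B_1)=b\int_0^1\mathbf E(A_s)\,ds=b.$$
By Theorem 2(b), an extension satisfying (1) exists exactly when $b=0$. In that case the free drift in Theorem 2(b) adds a multiple of the local time to $Y$, and we recover the obliquely reflected Brownian motions. □
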